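# Complex β-integrals for every β > 0, any number of cuts, and almost every potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guionnet, Kozlowski and Little proved an all-order expansion of the β-ensemble partition function with a complex polynomial potential, for β an even integer and a one-cut regular potential. We prove an all-order expansion for every real β > 0 and any number of cuts. Its leading factor is an explicit nonzero constant times a theta function. We also prove that the remaining regularity hypothesis holds for Lebesgue-almost every complex polynomial, and that the max–min formula for the free energy holds almost everywhere.

## 1. Introduction

Let $V(z)=z^\kappa/\kappa+\sum_{l=1}^{\kappa-1}t_lz^l$, with $\kappa\ge2$ and $t_l\in\mathbb C$. We study
$$Z_N=\int_{\Gamma^N}\prod_{a<b}(z_a-z_b)^\beta\prod_{a=1}^Ne^{-N\beta V(z_a)}\,dz_a ,\tag{1}$$
where $\Gamma$ joins two sectors in which $\operatorname{Re}V\to+\infty$. Throughout, $\theta=\beta/2$.

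### 1.1 Previous results

The best previous result we know of is [GKL, Theorem 1.3]. It expands $\log Z_N$ to all orders when $\beta\in2\mathbb N$ and $V$ is one-cut regular, and identifies the terms that grow with $N$. Related results are as follows.

- For positive integrands on the real line, multi-cut asymptotics are due to Shcherbina [S1], and all-order expansions to Borot–Guionnet [BG1, BG2] and Borot–Guionnet–Kozlowski [BGK]. Johansson and Wolfs [JW] treat the positive Coulomb gas on a Jordan curve up to $o(1)$.
- For $\beta=2$, Riemann–Hilbert methods give asymptotics of the orthogonal polynomials in complex multi-cut regimes [BM, BBDY].
- Theta-function expansions were predicted in [BDE, Ey].
- Regular complex potentials form an open set [Ber, BBGMT]. That the others form a null set is stated as an expectation in [GKL]. Genericity on the real line is proved in [KM].

### 1.2 Definitions

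Fix distinct $\alpha,\alpha'\in\{0,\dots,\kappa-1\}$. A *contour* is a smoothly embedded oriented line that, outside a compact set, comes in along the ray $\arg z=2\pi\alpha/\kappa$ and leaves along the ray $\arg z=2\pi\alpha'/\kappa$.

For $z$ after $z'$ on $\Gamma$, let $L(z,z')=L(z',z)$ be the continuous branch of $\log(z-z')$ whose imaginary part is $2\pi\alpha'/\kappa$ far out on the outgoing ray. For real $\beta>0$ we read $(z_a-z_b)^\beta$ in (1) as $e^{\beta L(z_a,z_b)}$. This gives the integral of [GKL] for even $\beta$, and the usual β-ensemble for $\Gamma=\mathbb R$. The value does not depend on the contour (Lemma 3).

We call $V$ **regular** if there are a contour $\Gamma$ and a probability measure $\mu$ as follows. The support $\Sigma$ of $\mu$ is a union of disjoint compact subarcs $\Sigma_0,\dots,\Sigma_g$ of $\Gamma$, listed in order, with endpoints $\zeta_j^-\ne\zeta_j^+$. Put $\sigma=\prod_j(z-\zeta_j^-)(z-\zeta_j^+)$, and let $w=\sqrt\sigma\sim z^{g+1}$ be cut along $\Sigma$. We require:

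- **(R1)** $y(z):=V'(z)-\int\frac{d\mu(z')}{z-z'}=M(z)w(z)$, where $M$ is a polynomial with no zero on $\Sigma$.
- **(R2)** With $U(z)=\int\log|z-z'|\,d\mu(z')$, there is $\lambda\in\mathbb R$ such that $\varphi:=\operatorname{Re}V-U-\lambda$ vanishes on $\Sigma$ and is positive on $\Gamma\setminus\Sigma$.

Then $d\mu=y_+\,dz/(\mathrm i\pi)$, where $+$ denotes the left boundary value. The one-cut regular potentials of [GKL] are regular with $g=0$, by [GKL, Proposition 2.20].

Write $\mathcal E(\eta)=-\iint\log|z-z'|\,d\eta\,d\eta$. Let $E(V)$ be the maximum, over the admissible curves of [KS], of the minimum of $\mathcal E(\mu')+2\mu'(\operatorname{Re}V)$ over probability measures $\mu'$ on the curve. An admissible S-curve whose equilibrium support has connected complement carries the unique max–min measure [KS, §2.4]. So, for regular $V$, the measure $\mu$ is unique and attains $E(V)$.

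Put $\varepsilon_j=\mu(\Sigma_j)$ and $\varepsilon=(\varepsilon_1,\dots,\varepsilon_g)$. Let $G_j$ be the part of $\Gamma\setminus\Sigma$ between $\Sigma_0$ and $\Sigma_j$. Let $\varpi_j=p_j(z)\,dz/w$, with $\deg p_j<g$, be the holomorphic differentials normalised by $\int_{\Sigma_i}\varpi_j=\delta_{ij}$ for $1\le i,j\le g$, using left boundary values. Fix the branch of $\log\frac{d\mu}{dz}$ by requiring its imaginary part to be $-\lim_{z'\to z}\operatorname{Im}L(z,z')$. Define
$$\Omega_j=-\mathrm i\int_{G_j}y\,dz,\qquad \tau_{ij}=-\int_{G_i}\varpi_j,\qquad v_j=(\theta-1)\int_\Sigma\log\frac{d\mu}{dz}\;\varpi_j .$$
We shall see that $\Omega$ is real and $\operatorname{Im}\tau>0$. For a polynomial $P$ on $\mathbb R^g$, set
$$\Theta_N[P]=\sum_{k\in\mathbb Z^g-N\varepsilon}P(k)\exp\big(\mathrm i\pi\theta\,k\cdot\tau k+(v-\mathrm i\beta N\Omega)\cdot k\big).$$
This is bounded in $N$, and $\Theta_N[1]$ is a theta function of modulus $\beta\tau/2$.

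Finally, with $\Gamma_{\!E}$ Euler's function, put
$$F_{-2}=\theta\iint L\,d\mu\,d\mu-\beta\int V\,d\mu,$$
$$F_{-1}=(\theta-1)\Big(\int\log\frac{d\mu}{dz}\,d\mu+\log\theta\Big)+\theta\log\frac{2\pi}e-\log\Gamma_{\!E}(\theta),$$
$$e_\beta=\frac{\theta+\theta^{-1}-3}{12},\qquad \varkappa=\frac12+(g+1)e_\beta,\qquad \mathcal N_N=N^{\theta N+\varkappa}e^{N^2F_{-2}+NF_{-1}} .$$

### 1.3 New results

**Theorem 1.** *Let $\beta>0$, and let $V$ be regular with any number $g+1$ of cuts. There are a constant $\mathcal C\neq0$ and polynomials $P_0=1,P_1,P_2,\dots$, independent of $N$ and with $\deg P_r\le3r$, such that for every $K$*
$$Z_N=\mathcal C\,\mathcal N_N\Big(\sum_{r=0}^KN^{-r}\,\Theta_N[P_r]+O(N^{-K-1})\Big).$$
*The constant $\mathcal C$ is given by the Fredholm determinant formula (14).*

For $g=0$ each $\Theta_N[P_r]$ is a constant. Taking logarithms gives the theorem of [GKL], now for all $\beta>0$ and with the constant term identified. For $g\ge1$ the theta function has zeros, so the error term is additive. The next theorem controls the possible cancellation.

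**Theorem 2.** *Fix $\kappa,\alpha,\alpha'$ and $\beta>0$. For Lebesgue-almost every $(t_1,\dots,t_{\kappa-1})\in\mathbb C^{\kappa-1}$:*

*(a) $V$ is regular.*

*(b) There is $D<\infty$ such that $N^{-D}\le|Z_N/\mathcal N_N|\le D$ for all large $N$. Hence Theorem 1 determines $Z_N$ up to a relative error $O(N^{D-K-1})$, and*
$$\lim_{N\to\infty}N^{-2}\log|Z_N|=-\tfrac\beta2E(V).$$

We make no claim about the null set of non-regular potentials.

**Method.** We parametrise each cut so that $\mu$ becomes a multiple of the semicircle law, as [GKL] do for one cut. This turns $Z_N$ into a sum of expectations, under independent Gaussian β-ensembles, of the exponential of a complex quadratic form. Such changes of variables go back to [S2, BFG], and the positivity in Lemma 8 is a Grunsky-type inequality as in [JW]. We then iterate loop equations in the spirit of [BG1].

The proof in [GKL] needs $|Z_N|$ to be comparable to the integral of the modulus, which fails near zeros of the theta function. We never divide by a complex integral, so we need no such bound.

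Below, $C,c>0$ do not depend on $N$ or on the variables $k,t$, and $N$ is large. We use that $\mathcal E(\eta)>0$ for nonzero real compactly supported measures of mass zero and finite energy [ST, Lemma I.1.8].

## 2. Reduction to Gaussian ensembles

**Lemma 3.** *$Z_N$ does not depend on the contour.*

*Proof.* Smooth properly embedded arcs in a disc that agree near their ends are isotopic. So two contours are joined by a smooth family of contours $\gamma_t:\mathbb R\to\mathbb C$, constant outside a compact set. Let $f_t$ be the integrand of (1) pulled back to $\mathbb R^N$, including Jacobians. The integrand is locally holomorphic off the diagonals, so there
$$\partial_tf_t=\sum_a\partial_{x_a}\Big(f_t\,\frac{\partial_t\gamma_t(x_a)}{\gamma_t'(x_a)}\Big).$$
Now $f_t$ is $\prod_{a<b}|x_a-x_b|^\beta$ times a smooth function, so it is absolutely continuous in each variable. The right side therefore integrates to zero. ∎

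In Sections 2–5, $V$ is regular. Let $d\nu=\frac1{2\pi}\sqrt{4-x^2}\,dx$. Let $\gamma_j:[-2,2]\to\Sigma_j$ be the orientation-preserving map that pushes $\varepsilon_j\nu$ to $\mu|_{\Sigma_j}$.

**Lemma 4.** *Each $\gamma_j$ extends conformally to a neighbourhood of $[-2,2]$. We may assume that $\Gamma$ contains the image under $\gamma_j$ of a real neighbourhood of $[-2,2]$.*

*Proof.* The defining equation is
$$\frac1{\mathrm i\pi}\int_{\zeta_j^-}^{\gamma_j(x)}y_+\,dz=\varepsilon_j\nu([-2,x]).\tag{2}$$
At interior points, apply the inverse function theorem. At an endpoint $\zeta$, the function $(\frac1{\mathrm i\pi}\int_\zeta^zy)^2$ is holomorphic with a triple zero. So it equals $u^3$ for a conformal coordinate $u$ that is positive along $\Sigma_j$. The measure $\varepsilon_j\nu$ gives a coordinate $\tilde u$ in the same way, and $\gamma_j=u^{-1}\circ\tilde u$. Being injective and locally conformal on $[-2,2]$, the map $\gamma_j$ is conformal nearby.

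Near $\zeta$ we have $\varphi=-\pi\operatorname{Im}u^{3/2}$, with $0\le\arg u\le2\pi$. This is positive for $|\arg u-\pi|<\pi/3$. Locally $\Gamma$ is a graph over the real $u$-axis and is tangent to it. Multiplying the graph function by a cutoff that vanishes near $0$ preserves (R2). ∎

Choose $1<\rho_1<\rho_0$ so that the $\gamma_j$ are conformal, with disjoint images, near the ellipse $\mathsf E=\{u+u^{-1}:1\le|u|\le\rho_0\}$, and so that $\gamma_j(I)\subset\Gamma$ for
$$I=[-\rho_1-\rho_1^{-1},\ \rho_1+\rho_1^{-1}].$$
We identify measures on $\bigcup_j\gamma_j(I)$ with $(g+1)$-tuples of measures on $I$. Thus $\mu=(\varepsilon_j\nu)_j$. The kernels
$$H_{ij}(x,x')=L(\gamma_i(x),\gamma_j(x'))-\delta_{ij}\log|x-x'|$$
extend holomorphically to $\mathsf E^2$, and $h_j(x)=H_{jj}(x,x)$ is a logarithm of $\gamma_j'(x)$. Write $H(\eta,\eta')=\sum_{i,j}\iint H_{ij}\,d\eta_i\,d\eta'_j$, and define $L(\eta,\eta')$ and $\eta(h)$ likewise.

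The function $V(z)-L(\delta_z,\mu)$ is continuous on $\Gamma$. Its derivative is $y$ off $\Sigma$, and $(y_++y_-)/2=0$ inside $\Sigma$. So it equals a constant $\lambda_j$ on $\Sigma_j$, with $\operatorname{Re}\lambda_j=\lambda$ and $\lambda_j-\lambda_0=\mathrm i\Omega_j$. In particular $\Omega$ is real. Since $\int\log|x-x'|\,d\nu(x')=x^2/4-1/2$ on $[-2,2]$, we obtain
$$V(\gamma_j(x))-H(\delta_{\gamma_j(x)},\mu)=\lambda_j+\varepsilon_j\Big(\frac{x^2}4-\frac12\Big).\tag{3}$$
By analytic continuation, (3) holds on all of $I$.

Consider a configuration with $n_j$ points $\gamma_j(x^j_a)$ in $\gamma_j(I)$, where $\sum_j n_j=N$. Put
$$s_j=N\varepsilon_j,\qquad k_j=n_j-s_j,\qquad \xi_j=\sum_a\delta_{x_a^j}-s_j\nu,$$
$$\Phi=\theta H(\xi,\xi)+(1-\theta)\xi(h).$$
We regard $k=(k_1,\dots,k_g)$ as a point of $\mathbb Z^g-N\varepsilon$, with $k_0=-\sum_{j\ge1}k_j$. Expand around $N\mu$ and use (3). With $\Delta$ the Vandermonde determinant, the integrand of (1), including Jacobians, equals
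$$e^{-\theta N^2H(\mu,\mu)+(1-\theta)N\mu(h)-\beta N\sum_j\lambda_jn_j}\;e^{\Phi}\prod_j|\Delta(x^j)|^\beta e^{-\beta s_j\sum_a((x^j_a)^2/4-1/2)}.\tag{4}$$

Let $\mathbb E_k$ be expectation for the probability measure on $\mathbb R^N$ proportional to the last product. Denote the integral of its $j$-th factor by $n_j!\,J(n_j,s_j)$. Mehta's formula [Me, Ch. 17] states that
$$J(n,s)=e^{\theta sn}(2\pi)^{n/2}(\theta s)^{-(\theta n^2+(1-\theta)n)/2}\prod_{l=1}^n\frac{\Gamma_{\!E}(l\theta)}{\Gamma_{\!E}(\theta)}.$$
The Stirling and Euler–Maclaurin formulas give the asymptotic series
$$\begin{aligned}\log J(n,s)\sim{}&\theta sn+\frac{\theta n^2+(1-\theta)n}2\log\frac ns-\frac{3\theta}4n^2+(\theta-1)n\log n\\&+d_\beta n+e_\beta\log n+c_\beta+\sum_{r\ge1}c_{\beta,r}n^{-r},\end{aligned}\tag{5}$$
where $d_\beta=\log2\pi+(\theta-1)(\log\theta-\frac12)-\log\Gamma_{\!E}(\theta)$. This defines the real constant $c_\beta$.

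Using $\iint\log|x-x'|\,d\nu\,d\nu=-\frac14$ and $\int\log\frac{d\nu}{dx}\,d\nu=\frac12-\log2\pi$, we find
$$F_{-2}=-\theta H(\mu,\mu)-\beta\sum_j\lambda_j\varepsilon_j+a_2,\qquad F_{-1}=(1-\theta)\mu(h)+a_1,$$
where $a_2=\frac\theta4\sum_j\varepsilon_j^2$ and $a_1=d_\beta-1+(\theta-1)\sum_j\varepsilon_j\log\varepsilon_j$. Define the positive weights
$$W_N(k)=N!\,N^{-\theta N-\varkappa}e^{-a_2N^2-a_1N}\prod_jJ(n_j,s_j).$$
Insert $n_j=s_j+k_j$ in (5) and use $\sum_{j=0}^gk_j=0$. For $|k|\le N^{2/3}$ this gives
$$\log W_N(k)=\log C_0+(\theta-1)\sum_{j=0}^gk_j\log\varepsilon_j+\sum_{r=1}^K\frac{w_r(k)}{N^r}+O\Big(\frac{(1+|k|)^{K+3}}{N^{K+1}}\Big).\tag{6}$$
Here $w_r$ is a polynomial of degree at most $r+2$, and
$$C_0=\sqrt{2\pi}\,e^{(g+1)c_\beta}\prod_{j=0}^g\varepsilon_j^{e_\beta}.$$

Fix a smooth $\chi_0:\mathbb R\to[0,1]$, supported in the interior of $I$ and equal to $1$ on a neighbourhood $I'$ of $[-2,2]$. Put $\chi=\prod_{j,a}\chi_0(x_a^j)$. Let $Z_N^\chi$ be the integral (1) restricted to $(\bigcup_j\gamma_j(I))^N$, with $\chi$ inserted. Let $\bar Z_N$ and $\bar Z_N^\chi$ be the corresponding integrals of the modulus. By (4),
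$$Z_N^\chi=\mathcal N_N\sum_kW_N(k)\,e^{-\mathrm i\beta N\Omega\cdot k}\,\mathbb E_k[\chi e^\Phi],\qquad \bar Z_N^\chi=|\mathcal N_N|\sum_kW_N(k)\,\mathbb E_k[\chi e^{\operatorname{Re}\Phi}].\tag{7}$$

## 3. A priori bounds

By (R1) the Cauchy transform of $\mu$ is bounded, so $U$ is Lipschitz on $\mathbb C$. Lemmas 5 and 6 also apply, with the same proofs, to $V=x^2/4$, $\Gamma=\mathbb R$, $\mu=\nu$. We call this the Gaussian case.

**Lemma 5.** *If $p$ is a polynomial of degree at most $N$ and $f=pe^{-NV}$, then*
$$|f(z)|^\beta\le CNe^{-N\beta\varphi(z)}\int_\Sigma|f|^\beta\,|dz'|\qquad(z\in\mathbb C).$$

*Proof.* This is the Bernstein–Walsh argument. Let $f^*=\max_\Sigma|f|$. The function $\log|f|+N\varphi=\log|p|-NU-N\lambda$ is subharmonic off $\Sigma$ and bounded above at infinity. Hence $|f|\le f^*e^{-N\varphi}$ everywhere.

In particular $|f|\le Cf^*$ within distance $1/N$ of $\Sigma$, so $|f'|\le CNf^*$ on $\Sigma$ by Cauchy's estimate. Thus $|f|\ge f^*/2$ on a subarc of $\Sigma$ of length $c/N$. ∎

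Apply this to one particle with the others fixed. Since $\varphi\ge c$ on $\Gamma\setminus\bigcup_j\gamma_j(I')$ and $\varphi\sim|z|^\kappa/\kappa$ at infinity on $\Gamma$, we get $\bar Z_N-\bar Z_N^\chi\le e^{-cN}\bar Z_N$. Therefore
$$|Z_N-Z_N^\chi|\le2e^{-cN}\bar Z_N^\chi.\tag{8}$$

Let $\mathbf 1_I$ be the indicator that all $x^j_a$ lie in $I$. On this event put
$$\|\xi\|=\sum_j\sup\{|\xi_j(f)|:\|f\|_{C^1(I)}\le1\},$$
so that $|k|\le\|\xi\|\le2N$.

**Lemma 6.** *For configurations in $\bigcup_j\gamma_j(I)$, the modulus of the integrand of (1) is at most*
$$\exp\big(N^2\operatorname{Re}F_{-2}+CN\log N-c\|\xi\|^2\big).$$

*Proof.* Let $\eta$ be the sum of the uniform probability measures on the circles $|z-z_a|=1/N$, and let $\tilde\xi=\eta-N\mu$. By subharmonicity,
$$\sum_{a\ne b}\log|z_a-z_b|\le-\mathcal E(\eta)+N\log N=-\mathcal E(\tilde\xi)+2N\eta(U)-N^2\mu(U)+N\log N.$$
By (R2) and the Lipschitz bound, $\eta(U)\le\sum_a\operatorname{Re}V(z_a)-N\lambda+C$. Also $\operatorname{Re}F_{-2}=-\theta(\mu(U)+2\lambda)$. This proves the bound with $\theta\mathcal E(\tilde\xi)$ in place of $c\|\xi\|^2$.

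If $\|f\|_{C^1(I)}\le1$, extend $f\circ\gamma_j^{-1}$ to a $C$-Lipschitz function $\tilde f$ on $\mathbb C$ that has a fixed compact support and vanishes on the other arcs. Green's formula and Cauchy–Schwarz give
$$|\xi_j(f)|\le C+|\tilde\xi(\tilde f)|\le C+C\|\nabla\tilde f\|_{L^2}\,\mathcal E(\tilde\xi)^{1/2}.$$
Hence $\mathcal E(\tilde\xi)\ge c\|\xi\|^2-C$. ∎

Integrating this bound gives, for every $T\ge0$,
$$\sum_kW_N(k)\,\mathbb E_k\big[\mathbf 1_I\,e^{\operatorname{Re}\Phi};\ \|\xi\|\ge T\big]\le e^{CN\log N-cT^2}.\tag{9}$$
Put $\bar S(t)=\mathbb E_k[\chi e^{t\operatorname{Re}\Phi}]$.

**Lemma 7.** *Uniformly for $|k|\le N^{2/3}$ and $t\in[0,1]$:*

*(a) $\mathbb E_k[\chi]=1-O(e^{-cN})$.*

*(b) $\mathbb E_k[\mathbf 1_I\,e^{t\operatorname{Re}\Phi};\ \|\xi\|\ge N^{3/4}]\le e^{-cN^{3/2}}$.*

*(c) $\mathbb E_k[\,|\partial_{x_a^j}\chi|\,e^{t\operatorname{Re}\Phi}]\le e^{-cN}\bar S(t)+e^{-cN^{3/2}}$.*

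*Proof.* The points $\sqrt{s_j/n_j}\,x^j_a$ are distributed as in the Gaussian case with $n_j$ particles, and $s_j/n_j=1+O(N^{-1/3})$. So (a) follows from Lemma 5.

This rescaling, together with recentring at $n_j\nu$, changes $\xi_j(f)$ by $O(|k|\,\|f\|_{C^1})$. So (b) for $t=0$ follows from (5) and the Gaussian case of Lemma 6 on the interval $2I$. For $t=1$ use (9) and the bound $W_N(k)\ge e^{-CN}$ from (6). For other $t$ use $e^{t\operatorname{Re}\Phi}\le1+e^{\operatorname{Re}\Phi}$.

For (c), fix all points except $x=x_a^j$. If $\|\xi\|\ge N^{3/4}$ for every $x\in I$, the contribution is covered by (b). Otherwise $\|\xi\|\le N^{3/4}+2$ for every $x\in I$, so $\partial_x\Phi=O(N^{3/4})$. The weight of $x$, including $e^{t\operatorname{Re}\Phi}$, is then proportional to
$$|p(x)e^{-n_jx^2/4}|^\beta\, e^{O(N^{3/4})},\qquad\deg p=n_j-1.$$
By Lemma 5, its integral over $I\setminus I'$ is at most $e^{-cN}$ times its integral over $[-2,2]$, where $\chi_0=1$. ∎

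## 4. The Gaussian integral

Let $T_0=1$ and $T_m(u+u^{-1})=u^m+u^{-m}$ for $m\ge1$. Let $\omega$ be the arcsine law on $[-2,2]$. On this interval,
$$\log|x-x'|=-\sum_{m\ge1}\frac{T_m(x)T_m(x')}{2m}.\tag{10}$$
On each of the $g+1$ components define the measure
$$\mathfrak m=(\theta^{-1}-1)\big(\tfrac14\delta_2+\tfrac14\delta_{-2}-\tfrac12\omega\big).$$
It has mass zero, and $\mathfrak m(T_m)=(\theta^{-1}-1)\mathbf 1_{m\text{ even}}$ for $m\ge1$. For an index $p=(j,m)$ with $m\ge1$, write $|p|=m$ and
$$X_p=\sqrt{\theta/m}\;(\xi_j-\mathfrak m)(T_m).$$
For configurations in $I$ we have
$$|X_p|\le C|p|^2\rho_1^{|p|}(1+\|\xi\|).\tag{11}$$

Let $\Psi$ be either $\Phi$ or $\operatorname{Re}\Phi$. Expanding $H$ and $h$ in the $T_m$ gives
$$\Psi=\tfrac12\langle X,AX\rangle+\langle\mathsf b(k),X\rangle+\mathsf c(k),\tag{12}$$
where the pairing is bilinear, $\mathsf b$ is affine in $k$, and $\mathsf c$ is quadratic in $k$. For $\Psi=\Phi$, explicitly,
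$$A_{(i,l),(j,m)}=\frac{\sqrt{lm}}2\iint H_{ij}(x,x')\,T_l(x)T_m(x')\,d\omega(x)\,d\omega(x').$$
For $\Psi=\operatorname{Re}\Phi$, take real parts of all coefficients. For every $\rho<\rho_0$ we have $A_{pp'}=O(\rho^{-|p|-|p'|})$, and the coefficients of $\mathsf b_p$ are $O(\rho^{-|p|})$. Define
$$\mathcal G_\Psi(k)=\det(1-A)^{-1/2}\exp\Big(\mathsf c(k)+\tfrac12\langle\mathsf b(k),(1-A)^{-1}\mathsf b(k)\rangle\Big),\tag{13}$$
with the square root continued along $\det(1-tA)$ from $t=0$. The constant in Theorem 1 is
$$\mathcal C=C_0\,\mathcal G_\Phi(0).\tag{14}$$

**Lemma 8.**

*(a) For both choices of $\Psi$, the operator $1-tA$ is invertible on $\ell^2$ for all $t\in[0,1]$. In particular, $\mathcal C$ is well defined and nonzero.*

*(b) $\mathcal G_{\operatorname{Re}\Phi}(k)\le Ce^{-c|k|^2}$.*

*(c) $\operatorname{Im}\tau>0$, and*
$$\mathcal G_\Phi(k)\prod_{j=0}^g\varepsilon_j^{(\theta-1)k_j}=\mathcal G_\Phi(0)\,e^{\mathrm i\pi\theta k\cdot\tau k+v\cdot k}.$$

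*Proof.* The exponent in (13) is the critical value in $X$ of $\Psi-\frac12\langle X,X\rangle$. Decompose
$$\Phi-\tfrac12\langle X,X\rangle=-Q(X,k)+\Lambda(X,k)+\mathsf c(0),$$
with $Q$ a quadratic form and $\Lambda$ a linear form in $(X,k)$.

If $X$ decays exponentially, define a measure $\eta$ on $\Sigma$, of total mass zero, by
$$d\eta_j=\Big(k_j+\tfrac12\sum_m\sqrt{m/\theta}\,X_{j,m}T_m\Big)d\omega.$$
Then $\eta+\mathfrak m$ has coordinates $(X,k)$. By (10),
$$Q=-\theta L(\eta,\eta),\qquad\Lambda=2\theta H(\eta,\mathfrak m)+(1-\theta)\eta(h).$$

*Parts (a) and (b).* For real nonzero $(X,k)$ with exponential decay, $\operatorname{Re}Q=\theta\mathcal E(\eta)>0$. By density, $\operatorname{Re}Q\ge0$ on the real space $\ell^2\oplus\mathbb R^g$. This form is half the identity plus a compact form. If it were not coercive, it would therefore have a nonzero null vector. Such a vector satisfies $X=\operatorname{Re}(AX+\mathsf b(k)-\mathsf b(0))$, so it decays exponentially, a contradiction. Thus
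$$\operatorname{Re}Q(X,k)\ge c(\|X\|_{\ell^2}^2+|k|^2).$$
Taking $k=0$ gives $1-t\operatorname{Re}A\ge c$ for $t\in[0,1]$. Since $A$ is symmetric, this operator is the Hermitian part of $1-tA$, which proves (a). For $\operatorname{Re}\Phi$ the critical value is a maximum over real $X$, which proves (b).

*Part (c).* The measure $\varpi_j$ on $\Sigma$ has total mass zero, because $p_j/w=O(z^{-2})$. By the Plemelj formulas,
$$\int_\Sigma\frac{\varpi_j(z')}{z-z'}=-\mathrm i\pi\frac{p_j(z)}{w(z)}.$$
The two boundary values on $\Sigma$ are opposite, so $L(\delta_z,\varpi_j)$ is constant on each $\Sigma_i$. Integrating over the gaps gives $L(\varpi_i,\varpi_j)=\mathrm i\pi\tau_{ij}$.

Put $\eta^k=\sum_{j=1}^gk_j\varpi_j$. Its potential is locally constant on $\Sigma$ and its masses are real, so $L(\eta^k,\eta^k)=L(\eta^k,\overline{\eta^k})$. Taking real parts,
$$\pi\,k\cdot(\operatorname{Im}\tau)k=\mathcal E(\operatorname{Re}\eta^k)+\mathcal E(\operatorname{Im}\eta^k)>0\qquad(k\ne0).$$

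Each $\eta^k_j$ has an analytic density with respect to $\omega$, so $\eta^k$ corresponds to an exponentially decaying vector $X^k$. Moreover $L(\eta^k,\eta')=0$ whenever every component of $\eta'$ has mass zero. Hence $Q(X^k+Y,k)=Q(X^k,k)+Q(Y,0)$, and
$$\mathcal G_\Phi(k)=\mathcal G_\Phi(0)\exp\big(\mathrm i\pi\theta\,k\cdot\tau k+\Lambda(X^k,k)\big).$$
Taking $\eta'=\mathfrak m$ gives
$$H(\eta^k,\mathfrak m)=-\sum_j\iint\log|x-x'|\,d\eta_j^k\,d\mathfrak m=-\frac{1-\theta}{4\theta}\,\eta^k\big(\log(4-x^2)\big).$$
So $\Lambda(X^k,k)=(\theta-1)\,\eta^k(\log\sqrt{4-x^2}-h)$. Finally,
$$\log\frac{d\mu}{dz}(\gamma_j(x))=\log\frac{\varepsilon_j\sqrt{4-x^2}}{2\pi}-h_j(x),$$
whence $\Lambda(X^k,k)+(\theta-1)\sum_{j=0}^gk_j\log\varepsilon_j=v\cdot k$. ∎

## 5. Loop equations and proof of Theorem 1

**Proposition 9.** *Let $\Psi\in\{\Phi,\operatorname{Re}\Phi\}$ and $S(t)=\mathbb E_k[\chi e^{t\Psi}]$. There are polynomials $u_r(t,k)$ in $k$, of degree at most $r+2$ and with coefficients continuous in $t$, with the following properties. First, $\exp\int_0^1u_0\,dt=\mathcal G_\Psi(k)$. Second, for every $K$, uniformly for $t\in[0,1]$ and $|k|\le N^{2/3}$,*
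$$S'(t)=S(t)\sum_{r=0}^KN^{-r}u_r(t,k)+O\big(N^{(5-K)/4}\bar S(t)+e^{-cN^{3/2}}\big).\tag{15}$$

*Proof.* **Step 1: integration by parts.** Write $\mathcal D\psi(x,x')=\frac{\psi(x)-\psi(x')}{x-x'}$. The polynomials $U_{m-1}=T_m'/m$ are orthonormal for $\nu$ and satisfy
$$xU_{m-1}(x)-2\int\mathcal DU_{m-1}(x,x')\,d\nu(x')=T_m(x),\qquad\nu(U'_{m-1})=\mathbf 1_{m\text{ even}}.$$
Also $\nu^{\otimes2}(\mathcal D\psi)=\nu(x\psi)$ for every polynomial $\psi$.

Let $f$ be a compactly supported $C^1$ function of the configuration, and let $\ell_j=\xi_j+s_j\nu$. Integration by parts gives
$$\mathbb E_k\Big[\sum_a\psi(x_a^j)\,\partial_{x^j_a}f+f\Big((1-\theta)\ell_j(\psi')+\theta\,\ell_j^{\otimes2}(\mathcal D\psi)-\theta s_j\,\ell_j(x\psi)\Big)\Big]=0 .$$
For $p=(j,m)$ take $\psi=\psi_m=U_{m-1}/\sqrt{\theta m}$, and put $\nabla_p=s_j^{-1}\sum_a\psi_m(x_a^j)\partial_{x_a^j}$. The identities above yield
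$$\mathbb E_k[X_pf]=\mathbb E_k[\nabla_pf+N^{-1}q_pf],\qquad\nabla_pX_{p'}=\delta_{pp'}+N^{-1}q_{pp'},\tag{16}$$
where, for $p'=(j',m')$,
$$q_p=\frac{\theta\,\xi_j^{\otimes2}(\mathcal D\psi_m)+(1-\theta)\,\xi_j(\psi_m')}{\varepsilon_j},\qquad q_{pp'}=\frac{\delta_{jj'}}{\varepsilon_j}\sqrt{\frac{m'}m}\;\xi_j(U_{m-1}U_{m'-1}).$$

**Step 2: a class of polynomials.** Give $X_p$ weight $|p|$ and the $k_j$ weight zero. Consider series $P$ in $(X,k)$ of total degree at most $d$, whose coefficients are continuous in $t$ and independent of $N$. Put
$$\|P\|_\rho=\sum_{\text{monomials}}\rho^{\text{weight}}\sup_t|\text{coefficient}|.$$
These norms are submultiplicative. Let $\mathcal P_d$ be the class of such $P$ with $\|P\|_\rho<\infty$ for all $1\le\rho<\rho_0$. Then $\Psi\in\mathcal P_2$. By (11), each $P\in\mathcal P_d$ converges on $I^N$, along with its first derivatives in the $x^j_a$, and
$$|P|\le C_P(1+\|\xi\|)^d.\tag{17}$$

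Expanded in the $T_m$, the functions $q_p$ and $q_{pp'}$ are polynomials in $(X,k)$ of degrees at most $2$ and $1$. Their monomials have weights at most $|p|$ and $|p|+|p'|$. Their coefficients grow polynomially, because Chebyshev coefficients are bounded by sup norms on $[-2,2]$. So, for $1\le\rho<\rho'<\rho_0$,
$$\|q_p\|_\rho\le C\rho'^{\,|p|},\qquad\|q_{pp'}\|_\rho\le C\rho'^{\,|p|+|p'|}.\tag{18}$$
With $\partial_p=\partial/\partial X_p$, we also have
$$\sum_p\rho^{|p|}\|\partial_pP\|_\rho\le d\,\|P\|_\rho.\tag{19}$$
Finally, $B_t=(1-tA)^{-1}=1+tA+t^2AB_tA$ has entries $\delta_{pp'}+O(\rho^{-|p|-|p'|})$, uniformly in $t$.

**Step 3: the recursion.** Write $[P]=\mathbb E_k[\chi Pe^{t\Psi}]$. Let $P\in\mathcal P_d$ be homogeneous of degree $l\ge1$ in $X$, and put $Y=l^{-1}B_t\,\partial P$. Euler's identity gives $\langle(1-tA)X,Y\rangle=P$. By (19), $\sum_p\rho^{|p|}\|Y_p\|_\rho<\infty$ for all $\rho<\rho_0$.

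Apply (16) with $f=\chi Y_pe^{t\Psi}$, sum over $p$, and use $\partial\Psi=AX+\mathsf b$. The result is
$$[P]=[P^-]+N^{-1}[P^+]+O\big(e^{-cN}\bar S(t)+e^{-cN^{3/2}}\big),\tag{20}$$
where
$$P^-=\sum_p\partial_pY_p+t\langle\mathsf b,Y\rangle,\qquad P^+=\sum_pq_pY_p+\sum_{p,p'}q_{pp'}\big(\partial_{p'}Y_p+tY_p\,\partial_{p'}\Psi\big).$$
The error in (20) comes from derivatives of $\chi$. It is bounded by Lemma 7(c), since $\sum_p|\psi_{|p|}(x)Y_p|\le N^C$ on $I$.

By (18) and (19), $P^+\in\mathcal P_{d+1}$ and $P^-\in\mathcal P_d$. Moreover, $P^-$ has degree less than $l$ in $X$. Repeat (20) on the homogeneous parts of $P^-$ until no $X$ remains. For every $P\in\mathcal P_d$ this gives
$$[P]=u_P(t,k)\,S(t)+N^{-1}[\tilde P]$$
up to an error as in (20), with $\deg u_P\le d$ and $\tilde P\in\mathcal P_{d+1}$.

Start from $S'(t)=[\Psi]$ and apply this $K+1$ times. We obtain the main terms of (15) and a remainder $N^{-K-1}[P]$ with $P\in\mathcal P_{K+3}$. By (17) and Lemma 7(b), this remainder is
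$$O\big(N^{-K-1+3(K+3)/4}\bar S(t)+e^{-cN^{3/2}}\big),$$
as claimed.

The recursion gives $u_0=\frac12\operatorname{tr}(AB_t)+\Psi|_{X=tB_t\mathsf b}$. This is the $t$-derivative of
$$-\tfrac12\log\det(1-tA)+t\,\mathsf c+\tfrac{t^2}2\langle\mathsf b,B_t\mathsf b\rangle,$$
so $\exp\int_0^1u_0\,dt=\mathcal G_\Psi(k)$. ∎

**Proof of Theorem 1.** For $|k|\le N^{2/3}$ and each fixed $K$,
$$\sum_{r=1}^KN^{-r}u_r=O\big(N^{-1/3}(1+|k|^2)\big).\tag{21}$$

*The modulus.* Take $\Psi=\operatorname{Re}\Phi$ and $K=5$ in Proposition 9, so that $S=\bar S$. Integrate (15), using $\bar S(0)\le1$, Lemma 8(b), (21) and $|k|^2\le N^{4/3}$. Together with (6), this gives
$$\bar S(t)\le Ce^{C|k|^2},\qquad W_N(k)\,\bar S(1)\le Ce^{-c|k|^2}\qquad(|k|\le N^{2/3}).\tag{22}$$
By (9), the terms with $|k|>N^{2/3}$ contribute $O(e^{-cN^{4/3}})$ to the sums in (7). Hence $\bar Z_N^\chi\le C|\mathcal N_N|$, and (8) gives
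$$Z_N=Z_N^\chi+O(e^{-cN}|\mathcal N_N|).$$

*The complex integral.* Take $\Psi=\Phi$ and an arbitrary order $K'$. Solve (15) by variation of constants, using Lemma 7(a) and (22):
$$\mathbb E_k[\chi e^\Phi]=\mathcal G_\Phi(k)\exp\Big(\sum_{r=1}^{K'}N^{-r}\int_0^1u_r\,dt\Big)+O\big(N^{(5-K')/4}e^{C_1|k|^2}\big).\tag{23}$$
By (21), the constant $C_1$ can be chosen **independent of $K'$**, for $N$ large depending on $K'$.

*Summation.* Fix $K$. By (22), we can choose $C_2$ so that the terms with $|k|^2>C_2\log N$ contribute $O(N^{-K-1})$ to the first sum in (7). For the remaining $O((\log N)^{g/2})$ terms, $W_N(k)\le N$ and $e^{C_1|k|^2}\le N^{C_1C_2}$. Choose $K'$ with $(K'-5)/4\ge C_1C_2+K+3$. Then the errors in (23) also contribute $O(N^{-K-1})$.

Put $f_r=w_r+\int_0^1u_r\,dt$, and define $P_r$ by the formal identity
$$\sum_{r\ge0}x^rP_r=\exp\sum_{r\ge1}x^rf_r.$$
Since $\deg f_r\le r+2$, we have $\deg P_r\le3r$. By (6), Lemma 8(c) and (14), $W_N(k)$ times the main term of (23) equals
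$$\mathcal C\,e^{\mathrm i\pi\theta k\cdot\tau k+v\cdot k}\Big(\sum_{r=0}^KN^{-r}P_r(k)+O\big(N^{-K-1}(1+|k|)^{3K+3}\big)\Big)$$
for $|k|^2\le C_2\log N$. Multiply by $e^{-\mathrm i\beta N\Omega\cdot k}$ and sum. Since $\operatorname{Im}\tau>0$, the errors sum to $O(N^{-K-1})$. Extending the sum to all of $\mathbb Z^g-N\varepsilon$ costs the same, provided $C_2$ was chosen large enough. ∎

## 6. Almost every potential

We use the following theorem of Kuijlaars and Silva [KS, Theorem 2.3 and Proposition 3.9], applied to $2V$. Their admissible curves are the connected finite unions of $C^1$ arcs that stretch to infinity in our two sectors and avoid the other growth sectors near infinity.

> For every $V$, the maximum $E(V)$ is attained by an admissible curve $\Gamma_0$. Let $\mu$ be its equilibrium measure, and define $y$ and $\varphi$ as in Section 1.2. Then $R=y^2$ is a polynomial of degree $2\kappa-2$. The support $\Sigma$ is a finite union of trajectories of $-R\,dz^2$ joining zeros of $R$, and $d\mu=y_+dz/(\mathrm i\pi)$. For a suitable $\lambda$, we have $\varphi=0$ on $\Sigma$ and $\varphi\ge0$ on $\Gamma_0$.

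As in [Ber, BBGMT], we also use that a holomorphic differential on a compact Riemann surface with purely imaginary periods is zero.

**Lemma 10.** *For almost every $V$, the polynomial $R$ has no multiple zero on $\{\varphi=0\}$.*

*Proof.* Suppose $R=\prod_l(z-z_l)^{m_l}$ with distinct $z_l$, $m_1\ge2$ and $\varphi(z_1)=0$. There are finitely many patterns $(m_l)$, so we fix one. Write $R=M^2\sigma$ with $\sigma$ squarefree of degree $2g+2$, and $y=Mw$ on the curve $w^2=\sigma$. Then:

1. At infinity, $y=V'-1/z+O(z^{-2})$. In particular $R$ is not a square, so $0\le g\le\kappa-2$.
2. $\operatorname{Re}\int y\,dz=0$ along every path on the curve whose ends lie over $z_1$ or over zeros of $\sigma$.

Property 2 holds because $\operatorname{Re}(y\,dz)=\pm d\varphi$ along the path. The sign changes only on $\Sigma$, and $\varphi$ vanishes there and at both ends.

The tuples $(z_l)$ satisfying 1 and 2, for some $V$, form a real-analytic subset of the space of distinct tuples. Such a set is a countable union of manifolds. Property 1 defines a smooth map from each manifold to the space of potentials. By Sard's theorem, it suffices to show that its differential is nowhere surjective.

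Denote a tangent variation by a dot. The differential
$$\dot y\,dz=\big(\dot M\sigma+\tfrac12M\dot\sigma\big)\frac{dz}w\tag{24}$$
is holomorphic on the affine curve and has imaginary periods. At the two points at infinity it equals $\pm(\dot V'+O(z^{-2}))\,dz$.

Suppose the differential is surjective, and let $a\in\mathbb C$. Since $g+1\le\kappa-1$, we can arrange that $\dot V'$ is the polynomial part of $aw'$. Then $\dot y\,dz-a\,dw$ is holomorphic on the compact curve with imaginary periods. Hence $\dot y\,dz=a\,dw$.

If $m_1$ is odd, then $M(z_1)=\sigma(z_1)=0$, and (24) gives $a\sigma'(z_1)=0$. If $m_1$ is even, differentiating property 2 along a path from a branch point to $z_1$ gives $\operatorname{Re}(a\,w(z_1))=0$. Neither can hold for all $a$. ∎

**Lemma 11.** *If $R$ has no multiple zero on $\{\varphi=0\}$, then $V$ is regular.*

*Proof.* Let $F=\{\varphi\ge0\}$ and $F'=\Sigma\cup\{\varphi>0\}$. Zeros of $R$ off $\Sigma$ have even order. The function $\varphi$ is superharmonic, and it is harmonic exactly off $\Sigma$. Near a point with $\varphi=0$ there are therefore three cases, in a suitable conformal coordinate $u$.

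- *Off $\Sigma$.* Here $\varphi=\operatorname{Re}u$, and $F$ is a half-disc.
- *On $\Sigma$, with $R\ne0$.* Here $\varphi=-|\operatorname{Re}u|$, and $F$ is an arc of $\Sigma$.
- *At a simple zero of $R$.* Here $|\varphi|=|\operatorname{Im}u^{3/2}|$ vanishes on three rays, at least one of which lies in $\Sigma$. By the first two cases, $F$ is either three rays of $\Sigma$, or one ray of $\Sigma$ together with the opposite closed sector.

In each case $F'$ is dense in $F$ and is locally connected by piecewise analytic paths. In the ray-and-sector case we let these paths reach the zero only along the ray and the bisector of the sector.

Since $\Gamma_0\subset F$, the far parts of our two rays at infinity lie in one component of $F$. Chaining the local paths and erasing loops, we join these rays by a simple piecewise analytic curve $\Gamma_1\subset F'$. This curve is admissible. Its equilibrium measure $\mu'$ satisfies
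$$E(V)\ge\mathcal E(\mu')+2\mu'(\operatorname{Re}V)=E(V)+2\mu'(\varphi)+\mathcal E(\mu'-\mu).$$
Hence $\mu'=\mu$, and so $\Sigma\subset\Gamma_1$.

It follows that three rays of $\Sigma$ never meet. Thus $\Sigma$ is a disjoint union of subarcs whose endpoints are exactly the simple zeros of $R$. All other zeros are off $\Sigma$ and have even order, which gives (R1). The corners of $\Gamma_1$ lie in the open set $\{\varphi>0\}$. Rounding them gives a contour satisfying (R2). ∎

Lemmas 10 and 11 prove Theorem 2(a). For (b) we need to vary the potential.

**Lemma 12.** *All potentials near a regular $V_0$ are regular, with the same $g$. The quantities $\varepsilon,\Omega,\tau,v$ and the coefficients of each $P_r$ depend smoothly on $V$ there. The map $V\mapsto(\varepsilon,\Omega)\in\mathbb R^{2g}$ is a submersion.*

*Proof.* Let $\mathbf d\in\mathbb C^{\kappa+g}$ list the roots of $\sigma$ and the lower coefficients of the monic polynomial $M$, near their values for $V_0$. Regard $\mathrm i\pi\varepsilon_0,\dots,\mathrm i\pi\varepsilon_g$ and $\mathrm i\Omega_1,\dots,\mathrm i\Omega_g$ as half-periods of $Mw\,dz$. They are holomorphic in $\mathbf d$, and the corresponding $2g+1$ cycles form a homology basis of the affine curve.

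Since $M$ and $\sigma$ are coprime, the map $\dot{\mathbf d}\mapsto\dot M\sigma+\frac12M\dot\sigma$ is injective. By counting dimensions, it is onto the polynomials of degree at most $\kappa+g-1$. So the variations (24) include the forms $z^l\,dz/w$ with $0\le l\le2g$, which are a cohomology basis of the affine curve. The period map is therefore a submersion.

Hence
$$\mathcal M=\Big\{\mathbf d:\ \varepsilon_j,\Omega_j\in\mathbb R,\ \sum_{j=0}^g\varepsilon_j=1\Big\}$$
is a manifold of real dimension $2\kappa-2$ on which $(\varepsilon,\Omega)$ is a submersion. On $\mathcal M$, the expansion $Mw=V'-1/z+O(z^{-2})$ defines $V$. If $\dot V=0$ for a tangent vector, then (24) is holomorphic on the compact curve with imaginary periods, so $\dot{\mathbf d}=0$. Thus $\mathbf d\mapsto V$ is a local diffeomorphism from $\mathcal M$ to the space of potentials.

The local constructions in Lemma 4 depend holomorphically on $\mathbf d$. They agree on overlaps by the definition of $\varepsilon_j(\mathbf d)$. After decreasing $\rho_0$ and $\rho_1$, they give conformal maps $\gamma_j^{\mathbf d}$ on $\mathsf E$ that solve (2). Patch their images into $\Gamma$ with a cutoff.

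For $\mathbf d\in\mathcal M$, the measure $\sum_j(\gamma_j^{\mathbf d})_*(\varepsilon_j\nu)$ is a probability measure with density $Mw_+/(\mathrm i\pi)$. Liouville's theorem gives (R1). Since $\Omega$ is real, $\varphi$ vanishes on the whole support for one choice of $\lambda$. The real part of (3) shows that $\varphi\circ\gamma_j^{\mathbf d}$ is $\varepsilon_j$ times the function $\varphi$ of the Gaussian case. So $\varphi>0$ on $\gamma_j^{\mathbf d}(I'\setminus[-2,2])$. On the rest of the contour, positivity follows from continuity and the growth at infinity. This proves (R2).

Finally, Sections 2, 4 and 5 construct $\tau$, $v$ and $P_r$ from the $\varepsilon_j$ and $H$. The constructions use locally uniformly convergent sums and products, inversion of $1-tA$, and integration in $t$. So these quantities are holomorphic in $\mathbf d$. ∎

**Proof of Theorem 2(b).** The upper bound follows from Theorem 1. By part (a) and a countable covering, it suffices to prove the lower bound almost everywhere near a regular $V_0$. For $g=0$ it is immediate, so let $g\ge1$.

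By Lemma 12 we can use local coordinates $V=(u,u')$ on a compact box, with $u=(\varepsilon,\beta\Omega/2\pi)\in\mathbb R^{2g}$. For $x=(x_1,x_2)\in\mathbb R^g\times\mathbb R^g$ put
$$\vartheta_r(x;V)=\sum_{k\in\mathbb Z^g-x_1}P_r(k)\,e^{\mathrm i\pi\theta k\cdot\tau k+v\cdot k-2\pi\mathrm i\,k\cdot x_2},$$
so that $\Theta_N[P_r]=\vartheta_r(Nu;V)$. The products $\vartheta_r\overline{\vartheta_{r'}}$ are smooth in $(x,V)$ and $\mathbb Z^{2g}$-periodic in $x$.

For each $V$, the function $|\vartheta_0|^2$ is real-analytic in $x$. It is not identically zero, because $\vartheta_0(0,x_2;V)$ is a Fourier series with nonzero coefficients. By compactness there are $l_0\ge1$ and $c>0$ with the following property. On each ball of radius $c$ in $(x,V)$, some fixed directional $x$-derivative of $|\vartheta_0|^2$, of order $l$ with $0\le l\le l_0$, has modulus at least $c$.

Now set
$$f_N(u,u')=\Big|\sum_{r=0}^{l_0}N^{-r}\vartheta_r(Nu;u,u')\Big|^2 .$$
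Fix $u'$ and let $N$ be large. By the chain rule, on each ball of radius $c/N$ in $u$, some fixed directional derivative of $f_N$ of order $l\le l_0$ has modulus at least $cN^l$, after decreasing $c$.

We use the standard sublevel estimate: if a real function $f$ has $|f^{(l)}|\ge a$ on an interval, with $l\ge1$, then $\{|f|\le\delta\}$ has measure at most $C_l(\delta/a)^{1/l}$. Apply it on parallel chords of each ball. Balls with $l=0$ do not meet $\{f_N\le\delta\}$ when $\delta$ is small. Sum over $O(N^{2g})$ balls and integrate in $u'$. This shows that $\{f_N\le\delta\}$ has measure $O(\delta^{1/l_0})$ in the box, uniformly in $N$.

Take $\delta=N^{-2l_0}$. By the Borel–Cantelli lemma, almost every $V$ satisfies $f_N>N^{-2l_0}$ for all large $N$. Theorem 1 with $K=l_0$ then gives
$$|Z_N|\ge\tfrac12\,|\mathcal C\,\mathcal N_N|\,N^{-l_0}$$
for all large $N$. The limit formula follows because $\operatorname{Re}F_{-2}=-\theta E(V)$. ∎
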